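\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\yy}{{\mathcal Y}}
\newcommand{\pb}{\bar\pi}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}
\title[Decision problems for almost convex groups]
{The conjugacy and isomorphism problems for almost convex groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An almost convex group with unsolvable conjugacy problem is constructed,
and the isomorphism problem for almost convex groups is shown to be
unsolvable. Thus Cannon's condition, which is equivalent to having the
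identity as a tame filling function, solves only the first of Dehn's
three decision problems. The examples are linear and have finite
classifying spaces. The same construction embeds every polycyclic group
in a solvable almost convex group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many solutions of the word problem work by pushing a loop in the Cayley
graph toward the identity vertex. Cannon~\cite{cannon} isolated a weak
convexity property of balls that makes such a procedure possible.

\begin{definition}\label{def:ac}
A group $G$ is {\em almost convex} over a finite symmetric generating set
$S$ if there is a constant $K$ with the following property: for every
$n$, any two vertices of the Cayley graph that have word length $n$ and
are at most $2$ apart are joined, within the ball of radius $n$ about the
identity, by a path of length at most $K$. We call $G$ almost convex if
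this holds for some $S$.
\end{definition}

Such a group is finitely presented and has solvable word problem. The
class contains the hyperbolic groups, the virtually abelian groups, and
the fundamental groups of closed 3-manifolds modeled on any of Thurston's
geometries other than Sol~\cite{cannon,shapirostein}. It also occupies an
extreme position in the theory of filling invariants. Building on work of
Hermiller and Meier~\cite{hm}, Brittenham and
Hermiller~\cite[Section~5.4]{bh} proved that $(G,S)$ is almost convex
exactly when $n \mapsto n$ is a tame filling function, intrinsic or
extrinsic, for a finite presentation on $S$. Informally, van Kampen
diagrams can then be swept out by paths that never turn back toward the
basepoint. In this paper we show that this control over diagrams yields a
solution of neither the conjugacy problem nor the isomorphism problem.

\smallskip

\noindent{\bf Theorem~\ref{thm:conj}.} {\em There is an almost convex
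group with unsolvable conjugacy problem. It has a finite classifying
space and is linear over $\mathbb Q$.}

\smallskip

\noindent{\bf Theorem~\ref{thm:iso}.} {\em No algorithm decides, given
finite presentations of two almost convex groups, whether the groups are
isomorphic.}

\smallskip

The closest earlier results that we know concern other classes of groups.
Bridson~\cite{bridson} showed that both problems are unsolvable for
combable groups, and Olshanskii and Sapir~\cite{os} found a group with
quadratic Dehn function and unsolvable conjugacy problem. Bogopolski,
Martino and Ventura~\cite{bmv} and Levitt~\cite{levitt} treated the
conjugacy and isomorphism problems, respectively, for groups
$\Z^4 \rtimes F$ with $F$ free. Almost convexity is harder to arrange,
because it constrains the exact shape of balls. It depends on the
generating set~\cite{thiel}, and it fails over every generating set
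already for Sol lattices $\Z^2 \rtimes \Z$~\cite{cfgt} and for the solvable
Baumslag--Solitar groups $BS(1,n)$, $n \ge 2$~\cite{ms}.

Our source of undecidability is the one used in~\cite{bmv,levitt}, namely
Mihailova's subgroups of $F_2 \times F_2 \le GL_4(\Z)$. The new work lies
in placing an arbitrary integral action of a free group inside an almost
convex group. In Section~\ref{sec:notation} we enlarge $\Z$ to a ring
$\oo$ of complex numbers with two distinguished units, of absolute value
$\sqrt M$, and define groups
\[ H = U \rtimes (\Z^2 \times Q). \]
Here $U$ is a group of block unitriangular matrices over $\oo$, the factor
$\Z^2$ acts by dilations through the two units, and $Q$ acts through block
diagonal integer matrices. In Section~\ref{sec:length} we estimate word
length in $H$ up to an additive constant, and in Section~\ref{sec:convex}
we prove the following.

\smallskip

\noindent{\bf Theorem~\ref{thm:main}.} {\em If $Q$ has the falsification
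by fellow traveler property, then for every block diagonal integral
representation of $Q$ and all sufficiently large $M$, the group $H$ is
almost convex.}

\smallskip

Two mechanisms are involved. When $M$ is large, a generator of $Q$
distorts $U$ far less than a generator of $\Z^2$ does, and so moving
toward the identity in $Q$ shortens an element of $H$. Over the identity
of $Q$ the geometry is that of two trees and a connected fiber, and
progress made in one tree pays for a detour in the other.

The idea of improving a solvable group by adjoining further scalars goes
back to Baumslag~\cite{baumslag}, and Cornulier and Tessera~\cite{ct} used
it to obtain quadratic Dehn functions. Our geometric model is a relative
of the horocyclic products of~\cite{bnw}. Word length in groups of that
kind has been computed in terms of tours of a lattice by Cleary and
Riley~\cite{cr} and by Stein and Taback~\cite{st}, and
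Section~\ref{sec:length} takes the same point of view.

Section~\ref{sec:examples} contains the applications. Besides
Theorems~\ref{thm:conj} and~\ref{thm:iso}, we show there that the
obstruction found for Sol lattices in~\cite{cfgt} does not persist in
overgroups.

\smallskip

\noindent{\bf Theorem~\ref{thm:poly}.} {\em Every virtually polycyclic
group $G$ embeds in a virtually solvable almost convex group, which can be
taken to be solvable if $G$ is.}

\section{Notation}\label{sec:notation}

Generating sets are finite and symmetric and omit the identity. We write
$|g|$ for word length and $d$ for the word metric. A {\em path} of length
$l$ in a graph is a sequence of vertices $b_0,\dots,b_l$ in which
consecutive terms are adjacent or equal; a step between equal terms is a
{\em pause}. We put $b_j:=b_l$ for $j>l$. For $a \in [-\infty,\infty)$ let
$a^+:=\max\{a,0\}$ and $a^-:=\max\{-a,0\}$.

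We will verify almost convexity in a form that tolerates additive errors.
Say that $(G,S)$ has {\em bounded detours} if there is an integer
$\kappa \ge 0$ such that for every $r$ there is a $K(r)$ with this
property: any $g,g' \in G$ with $d(g,g') \le r$ are joined by a path of
length at most $K(r)$ whose vertices have word length at most
$\max\{|g|,|g'|\}+\kappa$. It is essential that $\kappa$ does not depend
on $r$.

\begin{lemma}\label{lem:detour}
If $(G,S)$ has bounded detours, then $G$ is almost convex over $S$.
\end{lemma}

\begin{proof}
Let $|g|=|g'|=n$ and $d(g,g') \le 2$. If $n \le \kappa$, join $g$ to $g'$
through the identity. Otherwise, go back $\kappa+1$ steps from each of
them along a geodesic to the identity. The two vertices reached are at
most $2\kappa+4$ apart, so they are joined by a path of length at most
$K(2\kappa+4)$ whose vertices have word length at most $n-1$.
\end{proof}

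A group $Q$ with generating set $S_Q$ has the {\em falsification by fellow
traveler property}~\cite{ns}, with constant $k \ge 1$, if for every
nongeodesic path $\gamma$ without pauses there is a shorter such path
$\gamma'$, with the same endpoints, satisfying
$d(\gamma(i),\gamma'(i)) \le k$ for all $i$. (This is the synchronous form
of the property; see~\cite{elder}.) By iteration:
\begin{itemize}
\item[($\dagger$)] {\em For each path $\gamma$ without pauses from $1$ to
$q$, of length $l$, there is a geodesic $\gamma'$ from $1$ to $q$ with
$d(\gamma(i),\gamma'(i)) \le k(l-|q|)$ for all $i$.}
\end{itemize}
Free groups and free abelian groups, with their standard generators, have
the property with $k=2$: delete a cancelling pair of letters. These are
the only cases needed in our applications.

\smallskip

\noindent{\bf The ring.}
For an integer $M \ge 2$ let $\pi:=(1+\sqrt{1-4M})/2 \in \C$ and
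$\la:=\sqrt M$. Then $\pi+\pb=1$, $\pi\pb=M$, and $|\pi|=\la$. The ring
$R:=\Z[\pi]=\Z \oplus \Z\pi$ is a lattice in $\C$. Put
\[ \oo_1:=R[\pb^{-1}], \qquad \oo_2:=R[\pi^{-1}], \qquad \oo:=R[1/M]. \]
Expanding $(\pi+\pb)^{2j}=1$ shows that $\pi^jR+\pb^jR=R$ for all
$j \ge 0$. It follows that
\[ \oo_1 \cap \oo_2=R \qquad \text{and} \qquad \oo_1+\oo_2=\oo. \]

\noindent{\bf The group.}
Fix block sizes $n_1,\dots,n_\beta$ with $\beta \ge 2$. For a subring
$J \subseteq \C$, let $U(J)$ be the group of block upper triangular
matrices over $J$ whose diagonal blocks are identity matrices, and let
$U:=U(\oo)$. Write $x \in U(\C)$ as $I+x_1+\cdots+x_{\beta-1}$, where
$x_j$ is supported on the $j$-th block superdiagonal. For $c \in \C$ the
{\em dilation} $\delta_c(x):=I+\sum_j c^jx_j$ is an endomorphism of
$U(\C)$.

Fix a group $Q$ that has the falsification by fellow traveler property
over $S_Q$ with constant $k$, and a homomorphism
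$\rho:Q \ra GL_{n_1}(\Z) \times \cdots \times GL_{n_\beta}(\Z)$. Let
$\Lambda \ge 1$ be an upper bound for the products of operator norms
$\|\rho(s)\|_{op}\|\rho(s)^{-1}\|_{op}$ with $s \in S_Q$. Throughout the
paper we assume that $M$ is so large that
\begin{equation}\label{eq:large}
\la \ge (2\Lambda^{2k})^{16}.
\end{equation}
Let $B:=\Z^2 \times Q$, where $\Z^2$ has basis $e_1,e_2$ and is written
multiplicatively. Give $B$ the generating set
$X:=\{e_1^{\pm1},e_2^{\pm1}\} \cup S_Q$. Let $h_1,h_2:B \ra \Z$ be the
exponents of $e_1,e_2$, and let $h_3:=-h_1-h_2$. The group $B$ acts on
$U(\C)$, preserving $U$, by
\[ e_1(x):=\delta_{1/\pi}(x), \qquad e_2(x):=\delta_{1/\pb}(x), \qquad
   q(x):=\rho(q)x\rho(q)^{-1}. \]
Define
\[ H:=U \rtimes B, \qquad A:=U \rtimes \Z^2 \le H. \]
Elements of $H$ are written $xb$ or $xpq$, with $x \in U$, $b \in B$,
$p \in \Z^2$, and $q \in Q$.

\smallskip

\noindent{\bf Three measures of size.}
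For $x \in U$ define elements of $\Z \cup \{-\infty\}$ by
\[ \nu_1(x):=\inf\{j \mid \delta_{\pi^j}(x) \in U(\oo_1)\}, \qquad
   \nu_2(x):=\inf\{j \mid \delta_{\pb^j}(x) \in U(\oo_2)\}. \]
For $x \in U(\C)$ let $N(x):=\max_j (j!\,\|x_j\|_{op})^{1/j}$, as in rough
path theory, and let $\|x\|:=\max\{N(x),N(x^{-1})\}$. The binomial theorem
gives $N(xy) \le N(x)+N(y)$. The function $\|\cdot\|$ is continuous and
proper, and the following hold for $i=1,2$.
\begin{itemize}
\item[(N1)] $\nu_i(xy) \le \max\{\nu_i(x),\nu_i(y)\}$,
$\nu_i(x^{-1})=\nu_i(x)$, and $\nu_i(b(x))=\nu_i(x)+h_i(b)$.
\item[(N2)] $\|xy\| \le \|x\|+\|y\|$, $\|x^{-1}\|=\|x\|$, and
$\|\delta_c(x)\|=|c|\,\|x\|$.
\item[(N3)] $\|p(x)\|=\la^{h_3(p)}\|x\|$ and
$\|q(x)\| \le \Lambda^{|q|}\|x\|$.
\end{itemize}
The last part of (N1) uses the fact that $\rho$ is integral. By (N3)
and~\eqref{eq:large}, an element of $X$ multiplies $\|\cdot\|$ by at most
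$\la$.

The next lemma is a form of strong approximation.

\begin{lemma}\label{lem:approx}
There is a constant $c_1$ such that for all $b \in B$, $y_1,y_2 \in U$,
and $y_3 \in U(\C)$, some $z \in U$ satisfies
\[ \nu_1(y_1^{-1}z) \le h_1(b), \qquad \nu_2(y_2^{-1}z) \le h_2(b), \qquad
   \|b^{-1}(y_3^{-1}z)\| \le c_1. \]
\end{lemma}

\begin{proof}
Applying $b^{-1}$ reduces us to the case $b=1$. First consider scalars
$a_1,a_2 \in \oo$ and $a_3 \in \C$. Since $\oo=\oo_1+\oo_2$, there is an
$a \in \oo$ with $a-a_i \in \oo_i$ for $i=1,2$. After adding an element of
$R$ to $a$, we also have $|a-a_3| \le 1+\la$.

The $j$-th superdiagonal of $y_i^{-1}z$ is the sum of $z_j$ and a matrix
determined by $y_i$ and $z_1,\dots,z_{j-1}$. We can therefore choose
$z_1,z_2,\dots$ in turn, entry by entry, so that $y_i^{-1}z \in U(\oo_i)$
for $i=1,2$ and all entries of $y_3^{-1}z$ have absolute value at most
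$1+\la$.
\end{proof}

Finally, define the set of {\em digits}
\[ \Sigma:=\{w \in U \mid \nu_1(w) \le 1,\ \nu_2(w) \le 1,\
   \|w\| \le (\la+1)c_1+1\}. \]
It is symmetric and contains the identity. It is finite, because
$\delta_M(\Sigma)$ is a bounded subset of the discrete group $U(R)$. Our
generating set for $H$ will be
\[ S:=\{wuw' \mid w,w' \in \Sigma,\ u \in X \cup \{1\}\} \setminus \{1\}. \]
The word {\em constant} will mean a number that depends only on the data
fixed in this section, unless further dependence is indicated.

\section{Word length and paths in $B$}\label{sec:length}

In this section we translate word length in $H$ into a shortest path
problem in the Cayley graph of $B$. We then use the translation twice: to
show that moving toward the identity in $Q$ shortens elements, and to
compute word length on $A$.

\begin{definition}\label{def:carry}
Let $c \ge 0$ be an integer. A path $1=b_0,\dots,b_l$ in $B$ {\em carries
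$x \in U$ with margin $c$} if
\begin{itemize}
\item[(C1)] $\nu_i(x) \le c+\max_j h_i(b_j)$ for $i=1,2$, and
\item[(C2)] $x=b_0(w_0)\,b_1(w_1) \cdots b_l(w_l)$ for some
$w_j \in U(\C)$ with $\|w_j\| \le \la^c$.
\end{itemize}
When $c=0$ we say simply that the path {\em carries} $x$. For
$g=xb \in H$, let $L(g)$ be the least length of a path from $1$ to $b$
that carries $x$.
\end{definition}

Every path from $1$ carries $x$ with some margin, so the following lemma
shows in particular that $L(g)$ is finite.

\begin{lemma}\label{lem:margin}
If a path of length $l$ carries $x$ with margin $c$, then $x$ is carried
by a path of length $l+8c$ with the same endpoints and the same number of
steps labeled by $S_Q$.
\end{lemma}

\begin{proof}
Take $c$ steps labeled $e_1^{-1}$, follow the translated path
$b_je_1^{-c}$, and finish with $c$ steps labeled $e_1$. We have
$b_j(w_j)=(b_je_1^{-c})(e_1^c(w_j))$ and $\|e_1^c(w_j)\| \le 1$, so (C2)
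now holds with margin $0$; the factors at the added vertices are trivial.
At a vertex of the translated path where $h_1$ is largest, insert a loop
labeled $e_1^{2c}e_1^{-2c}$. At one where $h_2$ is largest, insert a loop
labeled $e_2^ce_2^{-c}$. Then (C1) also holds with margin $0$.
\end{proof}

\begin{proposition}\label{prop:words}
The set $S$ generates $H$, and the difference $|g|-L(g)$ is bounded on
$H$.
\end{proposition}

\begin{proof}
A word of length $l$ over $S$ for $g=xb$ determines a path
$b_0,\dots,b_l$ from $1$ to $b$, together with a factorization
$x=b_0(w_0)\cdots b_l(w_l)$ in which each $w_j$ is a product of two
digits. By (N1) and (N2), this path carries $x$ with a constant margin
$c_0$. Lemma~\ref{lem:margin} gives $L(g) \le l+8c_0$.

Conversely, suppose that $b_0,\dots,b_l=b$ carries $x$, with factors $w_j$
as in (C2). Adding a pause if necessary, assume that $l \ge 1$. For
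$i=1,2$ choose an index $j_i$ with $\nu_i(x) \le h_i(b_{j_i})$. For
$-1 \le j \le l$ and $i=1,2$ put
\[ y_{i,j}:=\begin{cases} 1 & \text{if } j<j_i, \\
                          x & \text{if } j \ge j_i, \end{cases}
   \qquad\qquad y_{3,j}:=b_0(w_0)\cdots b_j(w_j). \]
Thus $y_{i,-1}=1$ and $y_{i,l}=x$ for all three values of $i$. Let
$z_{-1}:=1$ and $z_l:=x$. For $0 \le j<l$, let $z_j$ be the element given
by Lemma~\ref{lem:approx} for $b_j$ and $y_{1,j},y_{2,j},y_{3,j}$. Write
$\ep_{i,j}:=y_{i,j}^{-1}z_j$, so that $\ep_{i,-1}=\ep_{i,l}=1$.

For $0 \le j \le l$ let $d_j:=b_j^{-1}(z_{j-1}^{-1}z_j) \in U$. For each
$i$ we have
\[ d_j=b_j^{-1}(\ep_{i,j-1}^{-1}) \cdot
       b_j^{-1}(y_{i,j-1}^{-1}y_{i,j}) \cdot b_j^{-1}(\ep_{i,j}). \]
For $i=1,2$ the three factors have $\nu_i$ at most $1$, $0$, and $0$,
respectively. For $i=3$ they have norms at most $\la c_1$, $1$, and $c_1$.
Hence $d_j \in \Sigma$. With $u_j:=b_{j-1}^{-1}b_j \in X \cup \{1\}$, we
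obtain
\[ g=b_0(d_0)\cdots b_l(d_l)\,b_l=(d_0u_1d_1)(u_2d_2)\cdots(u_ld_l). \]
So $S$ generates $H$, and $|g| \le L(g)+1$.
\end{proof}

The size of $M$ is used in the following lemma. It makes the saving from
deleted steps of $Q$ exceed the cost of repairing the margin.

\begin{lemma}\label{lem:descent}
Let $g=xpq$, let $q'$ lie on a geodesic from $1$ to $q$ in $Q$, and let
$t:=d(q,q')$. Then $x$ is carried by a path from $1$ to $pq'$ that has
length at most $L(g)-t/2+8$ and has exactly $|q'|$ steps labeled by $S_Q$.
\end{lemma}

\begin{proof}
Let $b_0,\dots,b_l$ be a path to $pq$ that carries $x$, with $l=L(g)$ and
with factors $w_j$. Suppose that $a$ of its steps are labeled by $S_Q$.
These steps form a path $\gamma$ from $1$ to $q$ in $Q$, and
$b_j=p_j\gamma(i_j)$, where $p_j \in \Z^2$ and $i_j$ counts such steps
among the first $j$. Put $m:=a-|q'|$, and note that $m \ge t$.

Extend $\gamma$ by a geodesic from $q$ to $q'$. The length of the extended
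path exceeds $|q'|$ by $m+t \le 2m$. By ($\dagger$) there is a geodesic
$\gamma'$ from $1$ to $q'$ with $d(\gamma(i),\gamma'(i)) \le 2km$ for all
$i$. The vertices $b_j':=p_j\gamma'(i_j)$ form a path from $1$ to $pq'$
with the same values of $h_1$ and $h_2$ as before. By (N3) we have
$b_j(w_j)=b_j'(w_j')$ with $\|w_j'\| \le \Lambda^{2km}$.

The last $m$ of the steps that were labeled by $S_Q$ have become pauses.
Delete them, and multiply together the factors $w_j'$ at vertices that are
merged. Each resulting factor has norm at most
\[ (m+1)\Lambda^{2km} \le (2\Lambda^{2k})^m \le \la^{m/16}, \]
by~\eqref{eq:large}. So we have a path of length $l-m$ that carries $x$
with margin $\lceil m/16 \rceil$. Lemma~\ref{lem:margin} turns it into a
path that carries $x$ and has length at most $l-m/2+8 \le l-t/2+8$.
\end{proof}

Next we compute $L$ on $A$. For $g=xp \in A$ and $i=1,2$, write
$h_i:=h_i(p)$ and $m_i:=\max\{0,h_i,\nu_i(x)\}$, and define
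\begin{equation}\label{eq:D}
D(g):=(2m_1-h_1)+(2m_2-h_2)+2\big(\log_\la\|x\|-h_1^--h_2^-\big)^+.
\end{equation}
Since $2h^--|h|=-h$, this can also be written
\begin{equation}\label{eq:D2}
D(g)=2m_1+2m_2+2\max\{\log_\la\|x\|,\ h_1^-+h_2^-\}-|h_1|-|h_2|.
\end{equation}

\begin{proposition}\label{prop:formula}
The difference $|g|-D(g)$ is bounded on $A$, where $|g|$ denotes word
length in $(H,S)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:words} it suffices to compare $D$ with $L$. We
use an elementary count. A path in $\Z$ from $0$ to $h$ with maximum $m$
and minimum $-a$ crosses each unit interval between $0$ and $h$ at least
once, and crosses every other unit interval in $[-a,m]$ at least twice. We
call these its {\em required} crossings. There are $2m+2a-|h|$ of them,
and some such path makes no others.

\smallskip

\noindent{\em Step 1: $L(g) \le D(g)+2$.}
Choose integers $a_i \ge h_i^-$ whose sum is the least integer that is at
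least $\max\{\log_\la\|x\|,h_1^-+h_2^-\}$. For $i=1,2$ take a shortest
path in $\Z$ from $0$ to $h_i$ that visits both $m_i$ and $-a_i$.
Interleave the two paths so that at some vertex $p_j$ both coordinates are
at their minima. Then $\|p_j^{-1}(x)\| \le 1$, so (C2) holds with a single
nontrivial factor, and (C1) holds as well. By~\eqref{eq:D2} the length of
this path is at most $D(g)+2$.

\smallskip

\noindent{\em Step 2: $D(g) \le L(g)+10$.}
By Lemma~\ref{lem:descent} with $q=q'=1$, the element $x$ is carried by a
path $p_0,\dots,p_l=p$ in $\Z^2$ with $l \le L(g)+8$. Let $m_i'$ and
$-a_i$ be the maximum and minimum of $h_i(p_j)$ over $j$. Then
$m_i' \ge m_i$ by (C1), and $a_i \ge h_i^-$. The number of steps,
including pauses, that are not required crossings is
\[ E:=l-\sum_{i=1}^2(2m_i'+2a_i-|h_i|) \ge 0. \]

Let $r \ge 0$ be an integer, and consider the indices $j$ with
$h_3(p_j)=a_1+a_2-r$. At such an index, both coordinates are within $r$ of
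their minima. Unless $j=l$, the next step is either one of the $E$ steps
just counted, or a required crossing of one of the lowest $r+1$ unit
intervals in one of the two coordinates. Hence there are at most
$1+E+4(r+1)$ such indices. By (C2), (N2), and (N3),
\[ \|x\| \le \sum_{j=0}^l \la^{h_3(p_j)}
   \le \la^{a_1+a_2}\sum_{r \ge 0}(5+4r+E)\la^{-r}
   \le 18(1+E)\la^{a_1+a_2}. \]
As $\la \ge 2^{16}$, this gives $\log_\la\|x\| \le a_1+a_2+1+E/2$.
Substituting in~\eqref{eq:D2} yields $D(g) \le (l-E)+2+E=l+2$.
\end{proof}

\section{Almost convexity}\label{sec:convex}

The goal of this section is Theorem~\ref{thm:main}. We first construct
detours in a model for $A$ in which the three measures of size can be
varied independently. We then transfer them to $A$, and finally to $H$.

For $i=1,2$ and $h \in \Z$, let $U_i(h):=\{x \in U \mid \nu_i(x) \le h\}$.
These are subgroups that increase with $h$ and have union $U$. Let $T_i$
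be the graph with vertices $(h,xU_i(h))$, in which $(h,xU_i(h))$ is joined
to $(h+1,xU_i(h+1))$. We call $h$ the {\em height} of the vertex. Each
vertex has exactly one higher neighbor and at least one lower neighbor,
and any two vertices lie below a common one; thus $T_i$ is a tree. The
distance from the root $o_i:=(0,U_i(0))$ to the vertex $v=(h,xU_i(h))$ is
\[ d_i(v)=2\max\{0,h,\nu_i(x)\}-h. \]

Let $\yy$ be the set of triples $z=(v_1,v_2,y)$, where $v_i$ is a vertex
of $T_i$ and $y \in U(\C)$. Let $h_i(z)$ be the height of $v_i$, let
$h_3(z):=-h_1(z)-h_2(z)$, and put
\[ \eta(z):=\log_\la\|y\|-h_1(z)^--h_2(z)^-, \qquad
   D(z):=d_1(v_1)+d_2(v_2)+2\eta(z)^+. \]
A {\em move} either replaces one $v_i$ by a neighbor, or replaces $y$ by
an element $y'$ with $\|y^{-1}y'\| \le \la^{h_3(z)}$. A move in one of the
trees changes $\eta$ by at most $1$ and $D$ by at most $3$.

\begin{lemma}\label{lem:model}
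For each integer $r \ge 1$ there is a $K$ with the following property.
Suppose that $z=(v_1,v_2,y)$ and $z'=(v_1',v_2',y')$ satisfy
\[ d(v_1,v_1')+d(v_2,v_2') \le r \qquad \text{and} \qquad
   \|y^{-1}y'\| \le \la^{h_3(z)+r}. \]
Then $z$ and $z'$ are joined by a sequence of at most $K$ moves along
which $D \le \max\{D(z),D(z')\}+2$.
\end{lemma}

\begin{proof}
{\em Step 1: The tree coordinates agree.}
Let $w:=y^{-1}y'$, and consider the elements $y\,\delta_{j/K}(w)$ for
$0 \le j \le K$. They run from $y$ to $y'$. Their norms are at most
$\|y\|+\|w\| \le 3\max\{\|y\|,\|y'\|\}$, so $D$ exceeds
$\max\{D(z),D(z')\}$ by at most $2\log_\la 3 \le 2$. After applying the
dilation by $\la^{-h_3(z)}$, the element $w$ lies in the compact ball of
radius $\la^r$. By uniform continuity there is a $K$, depending only on
$r$, for which consecutive terms differ by a move.

\smallskip

\noindent{\em Step 2: The general case.}
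We have $|h_3(z)-h_3(z')| \le r$. Using Step~1 with $2r$ in place of $r$,
at whichever endpoint has the third coordinate of larger norm, replace
that coordinate by the other one. This does not increase $D$ at that
endpoint. So we may assume that $y=y'$. There are three cases.

\smallskip

{\em Case I. $h_i(z) \ge 4r$ for some $i \in \{1,2\}$.}
Move each of $v_i$ and $v_i'$ by $3r$ steps toward $o_i$. Their heights
remain nonnegative, so $\eta$ is unchanged and each step lowers $D$ by
$1$. Moving two vertices of a tree equally far toward the root does not
increase the distance between them. Hence the two new triples are joined
by at most $r$ moves in the trees, and along these moves
$D \le (D(z)-3r)+3r$.

\smallskip

{\em Case II. $\eta(z) \ge 7r$.}
On all triples that can be reached from $z$ by at most $7r$ moves in the
trees, we have $\eta \ge 0$ and so
\[ D=f_1+f_2+2\log_\la\|y\|, \qquad
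   \text{where } f_i(v):=d_i(v)-2(\text{height of } v)^-. \]
Every vertex of $T_i$ has a neighbor at which $f_i$ is smaller by at least
$1$. Indeed, at positive height take the neighbor toward $o_i$, and
otherwise take any lower neighbor. Let $\hat v_2$ and $\hat v_1'$ be
obtained from $v_2$ and $v_1'$, respectively, by $3r$ such descending
steps. Keeping $y$ fixed, follow the route
\[ (v_1,v_2) \ra (v_1,\hat v_2) \ra (v_1',\hat v_2) \ra
   (\hat v_1',\hat v_2) \ra (\hat v_1',v_2) \ra (\hat v_1',v_2') \ra
   (v_1',v_2'). \]
The second and fifth legs are geodesics, and the other legs follow the two
descending paths forward or backward. The whole route stays in the region
just described.

The first leg lowers $D$ by at least $3r$, the second raises it by at most
$3r$, and the third lowers it again. So $D \le D(z)$ on the first three
legs. Reading the route backward from $z'$ shows in the same way that
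$D \le D(z')$ on the last three.

\smallskip

{\em Case III. $h_1(z),h_2(z)<4r$ and $\eta(z)<7r$.}
Here
\[ \log_\la\|y\|-h_3(z)=\eta(z)+h_1(z)^++h_2(z)^+<15r. \]
Using Step~1 with $16r$ in place of $r$, replace $y$ by the identity at
both endpoints. This does not increase $D$ at either of them, and now
$D=d_1+d_2$. First move each $v_i$ to the vertex of the geodesic
$[v_i,v_i']$ nearest to $o_i$, and then move each of these on to $v_i'$.
The function $D$ decreases during the first stage and increases during the
second, so it never exceeds its larger endpoint value.
\end{proof}

\begin{lemma}\label{lem:fiber}
There is a constant $\kappa_0$ such that for each $r$ there is a $K$ with
the following property. Any $g,g' \in A$ with $d(g,g') \le r$ are joined
in the Cayley graph of $(H,S)$ by a path of length at most $K$ whose
vertices have word length at most $\max\{|g|,|g'|\}+\kappa_0$.
\end{lemma}

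\begin{proof}
Say that $xp \in A$ {\em lies over} $z=(v_1,v_2,y)$ if
\[ v_i=\big(h_i(p),\,xU_i(h_i(p))\big) \text{ for } i=1,2,
   \qquad \text{and} \qquad \|y^{-1}x\| \le c_1\la^{h_3(z)}. \]
By Lemma~\ref{lem:approx}, every $z \in \yy$ has an element of $A$ lying
over it. Each $g=xp$ lies over a unique triple $z_g$ with third coordinate
$x$, and $D(z_g)=D(g)$ by~\eqref{eq:D}.

Suppose that $xp$ lies over $z$. Since $h_3(z) \le h_1(z)^-+h_2(z)^-$, we
have
\[ \|x\| \le (1+c_1)\max\{\|y\|,\ \la^{h_1(z)^-+h_2(z)^-}\}. \]
Consequently
\begin{equation}\label{eq:over}
D(xp) \le D(z)+2\log_\la(1+c_1).
\end{equation}
Suppose also that $x'p'$ lies over a triple obtained from $z$ by one move.
Then $p^{-1}p' \in X \cup \{1\}$, and
\[ \nu_i(x^{-1}x') \le h_i(p)+1 \text{ for } i=1,2, \qquad
   \|x^{-1}x'\| \le (c_1+1+\la c_1)\la^{h_3(p)}. \]
Thus $p^{-1}(x^{-1}x')$ is a digit, and so $xp$ and $x'p'$ are equal or
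adjacent in the Cayley graph.

Now let $d(g,g') \le r$. Then $g^{-1}g'$ belongs to a finite set that
depends only on $r$. By (N1) and (N3), the triples $z_g$ and $z_{g'}$
satisfy the hypotheses of Lemma~\ref{lem:model} for an integer that
depends only on $r$. Take the sequence of moves given by that lemma, and
choose an element of $A$ over each triple in it, beginning with $g$ and
ending with $g'$. These elements form a path. The bound on their word
lengths follows from~\eqref{eq:over} and Proposition~\ref{prop:formula},
and it does not involve $r$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q$ have the falsification by fellow traveler property, let $\rho$ be
a block diagonal integral representation of $Q$, and let $M$
satisfy~\eqref{eq:large}. Then $(H,S)$ has bounded detours. In particular,
$H$ is almost convex over $S$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:descent} and Proposition~\ref{prop:words}, there is a
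constant $c_2$ such that
\begin{equation}\label{eq:down}
|xp\bar q| \le |xpq|-\tfrac12 d(q,\bar q)+c_2
\end{equation}
whenever $\bar q$ lies on a geodesic from $1$ to $q$. Since
$S_Q \subseteq S$, following such a geodesic backward gives a path in $H$
starting at $xpq$, along which word length never exceeds $|xpq|+c_2$. We
call this path a {\em descent}.

Let $g=xpq$ and $g'=x'p'q'$ satisfy $d(g,g') \le r$, so that
$d(q,q') \le r$. Let $t \ge r$ be an integer depending only on $r$, to be
specified in Case~I.

\smallskip

{\em Case I. $|q| \ge t$.}
Let $\gamma$ be a geodesic from $1$ to $q$, and extend it by a geodesic
from $q$ to $q'$. The extended path has length at most $|q'|+2r$. By
($\dagger$) there is a geodesic $\gamma'$ from $1$ to $q'$ with
$d(\gamma(j),\gamma'(j)) \le 2kr$ for all $j$. Put $i:=|q|-t$, and note
that $0 \le |q'|-i \le t+r$. Descend from $g$ and $g'$ to
\[ g_1:=xp\gamma(i) \qquad \text{and} \qquad g_1':=x'p'\gamma'(i). \]

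Write $g^{-1}g'=a\,q^{-1}q'$, where $a \in A$ belongs to a finite set that
depends only on $r$. Let $u:=q^{-1}\gamma(i)$, so that $|u|=t$. Then
\[ g_1^{-1}g_1'=(u^{-1}au)\,\gamma(i)^{-1}\gamma'(i). \]
Conjugation by $u$ does not change the $\Z^2$-coordinate of $a$ or the
values of $\nu_1$ and $\nu_2$ on its $U$-coordinate. It multiplies the
norm of the $U$-coordinate by at most $\Lambda^t \le \la^{t/32}$. Hence
$D(u^{-1}au) \le D(a)+t/16$. By Proposition~\ref{prop:formula} we have
$d(g_1,g_1') \le C(r)+t/16$, where $C(r)$ does not depend on $t$.

By~\eqref{eq:down}, every vertex of a geodesic from $g_1$ to $g_1'$ has
word length at most
\[ |g|-t/2+c_2+C(r)+t/16. \]
We choose $t$ large enough that this is at most $|g|$. The two descents
and this geodesic then join $g$ to $g'$ by a path of length bounded in
terms of $r$, on which word length is at most $\max\{|g|,|g'|\}+c_2$.

\smallskip

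{\em Case II. $|q|<t$.}
Descend from $g$ and $g'$ all the way to $xp$ and $x'p'$. These elements
of $A$ are at most $2t+2r$ apart, and their word lengths are at most
$\max\{|g|,|g'|\}+c_2$. Join them using Lemma~\ref{lem:fiber}. The
resulting path from $g$ to $g'$ has length bounded in terms of $r$, and
word length on it is at most $\max\{|g|,|g'|\}+c_2+\kappa_0$.

\smallskip

Thus $(H,S)$ has bounded detours, and Lemma~\ref{lem:detour} completes the
proof.
\end{proof}

\section{Examples and decision problems}\label{sec:examples}

\subsection{Free groups acting on matrices}\label{subsec:free}

In this subsection we describe the groups used for both decision problems.
Fix an embedding of the free group $F_2$ in $SL_2(\Z)$, and regard
$F_2 \times F_2$ as a subgroup of $SL_4(\Z)$ by means of block diagonal
matrices. Let $Q$ be a free group of finite rank at least $2$, and let
$\sigma:Q \ra F_2 \times F_2$ be a homomorphism. Take two blocks of size
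$4$, and let $\rho(q):=(\sigma(q),I)$. Then $U$ is the additive group of
$4 \times 4$ matrices over $\oo$, and
\begin{equation}\label{eq:action}
(e_1^ae_2^bq)(Y)=\pi^{-a}\pb^{-b}\,\sigma(q)Y \qquad (Y \in U).
\end{equation}
Denote the resulting group by $H(\sigma,M)$. By Theorem~\ref{thm:main} it
is almost convex once $M$ satisfies~\eqref{eq:large} with $k=2$. Such an
$M$ can be computed from the images under $\sigma$ of a basis of $Q$.

\begin{lemma}\label{lem:structure}
The group $H(\sigma,M)$ has a finite classifying space and is linear over
$\mathbb Q$. A finite presentation of it can be computed from $\sigma$ and
$M$. Moreover, if $\pi^a\pb^bI \in F_2 \times F_2$, then $a=b=0$.
\end{lemma}

\begin{proof}
Let $V \cong \Z^{32}$ be the group of $4 \times 4$ matrices over $R$. The
subgroup $\langle V,e_1\rangle$ is the ascending HNN extension of $V$
defined by multiplication by $\pi$. The group $A$ is the ascending HNN
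extension of $\langle V,e_1\rangle$ defined by multiplying $V$ by $\pb$
and fixing $e_1$. Finally $H(\sigma,M)=A \rtimes Q$, where $Q$ preserves
$V$ and commutes with $e_1$ and $e_2$. This description gives a finite
classifying space and an explicit finite presentation, whose generators
are $e_1$, $e_2$, and bases of $V$ and $Q$.

The group $H(\sigma,M)$ acts on $U$ by $\oo$-affine maps. Taking this
action together with the projection to $\Z^2 \times Q$, a group that is
linear over $\Z$, gives a faithful representation over $\mathbb Q(\pi)$.
Restriction of scalars gives one over $\mathbb Q$.

Suppose that $c=\pi^a\pb^b$ and $cI \in F_2 \times F_2$. Then $c^4=1$, and
so $c=1$ because $F_2 \times F_2$ is torsion-free. Taking absolute values
gives $b=-a$, whence $\pi^{|a|}=\pb^{|a|}$. These two elements generate
the unit ideal of $R$, so $\pi^{|a|}$ is a unit of $R$. The units of $R$
have absolute value $1$, and therefore $a=0$.
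\end{proof}

\subsection{The conjugacy problem}\label{subsec:conj}

Mihailova~\cite{mihailova} (see also~\cite[Section~IV.4]{ls}) proved that
$F_2 \times F_2$ has a finitely generated subgroup $P$ for which
membership is undecidable. We convert this to a conjugacy problem by way
of orbits, following~\cite{bmv}.

\begin{theorem}\label{thm:conj}
There is an almost convex group with unsolvable conjugacy problem. It has
a finite classifying space and is linear over $\mathbb Q$.
\end{theorem}

\begin{proof}
Choose $\sigma$ with image $P$, and choose $M$ so that $H=H(\sigma,M)$ is
almost convex. Given a word representing an element
$Y \in F_2 \times F_2$, we can compute the integer matrix $Y$. Hence we
can compute a word in the generators of $H$ that represents $Y$ as an
element of $V \le U$.

Since $U$ is abelian, \eqref{eq:action} shows that the elements $Y$ and
$I$ of $U$ are conjugate in $H$ if and only if $Y=\pi^a\pb^b\sigma(q)$ for
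some $a,b \in \Z$ and $q \in Q$. In that case
$\pi^a\pb^bI=Y\sigma(q)^{-1}$ lies in $F_2 \times F_2$, and so $a=b=0$ by
Lemma~\ref{lem:structure}. Thus $Y$ is conjugate to $I$ if and only if
$Y \in P$, which is undecidable. The remaining assertions are in
Lemma~\ref{lem:structure}.
\end{proof}

Combining this with the characterization of almost convexity
in~\cite[Section~5.4]{bh}, recalled in Section~\ref{sec:intro}, gives the
following.

\begin{corollary}
There is a group with unsolvable conjugacy problem for which the identity
function is an intrinsic tame filling function over some finite
presentation, and likewise an extrinsic one.
\end{corollary}

\subsection{The isomorphism problem}\label{subsec:iso}

We use two classical results. First, the Adian--Rabin
construction~\cite[Section~IV.4]{ls} provides a computable sequence of
finite presentations of groups, each trivial or infinite, for which
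triviality is undecidable. Second, let $F$ be a finitely generated free
group and let $\theta:F \ra \Gamma$ be a surjection with nontrivial
kernel. If $\Gamma$ is infinite, then the fiber product
$\{(u,v) \in F \times F \mid \theta(u)=\theta(v)\}$ is not finitely
presented~\cite{grunewald,br}. The use of fiber products for isomorphism
problems is due to Miller~\cite{miller}, and the passage to semidirect
products below is modeled on~\cite{levitt}.

\begin{theorem}\label{thm:iso}
No algorithm decides, given finite presentations of two almost convex
groups, whether the groups are isomorphic.
\end{theorem}

\begin{proof}
Let $\Gamma=\langle a_1,\dots,a_n \mid r_1,\dots,r_m\rangle$ be one of the
Adian--Rabin presentations. By adding a generator together with a relator
that kills it, we may assume that the map from the free group
$F=F(a_1,\dots,a_n)$ to $\Gamma$ has nontrivial kernel. Embed $F$ in $F_2$
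by $a_i \mapsto s^its^{-i}$, where $s,t$ is a basis of $F_2$. The fiber
product $P \le F \times F \le F_2 \times F_2$ is generated by the $n+m$
elements $(a_i,a_i)$ and $(r_j,1)$.

Let $Q$ be free on the disjoint union of a set $Z$ of size $n+m$ and a set
$Z'$ of size $2n$. Let $\sigma$ send $Z$ to these generators of $P$ and
send $Z'$ to the identity. Let $\sigma'$ send $Z$ to the identity and send
$Z'$ to the standard generators of $F \times F$. Compute one integer $M$
that satisfies~\eqref{eq:large} for both maps. Then $H(\sigma,M)$ and
$H(\sigma',M)$ are almost convex, and we can compute presentations for
them. It suffices to show that they are isomorphic if and only if $\Gamma$
is trivial.

\smallskip

{\em Case I. $\Gamma$ is trivial.}
Then $P=F \times F$. Let $\sigma''$ agree with $\sigma$ on $Z$ and with
$\sigma'$ on $Z'$. For each $z' \in Z'$ choose a word $w_{z'}$ over
$Z^{\pm1}$ with $\sigma(w_{z'})=\sigma'(z')$. The automorphism $\alpha$ of
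$Q$ that fixes $Z$ and sends each $z'$ to $z'w_{z'}$ satisfies
$\sigma\alpha=\sigma''$. In the same way, $\sigma'\alpha'=\sigma''$ for an
automorphism $\alpha'$. Hence both groups are isomorphic to
$H(\sigma'',M)$.

\smallskip

{\em Case II. $\Gamma$ is infinite.}
We first show that in either group $H$, the subgroup $U$ contains every
abelian normal subgroup $W$. The image of $W$ in the nonabelian free group
$Q$ is trivial, so $W \le A$. Suppose that $xp \in W$, where $p$ acts on
$U$ by the scalar $c$. For each $Y \in U$ the commutator $(c-1)Y$ of $xp$
and $Y$ lies in $W$, and so it commutes with $xp$. Thus $(c-1)^2Y=0$ for
all $Y$. Hence $c=1$, and $p=1$ by Lemma~\ref{lem:structure}.

It follows that the quotient of $H$ by the centralizer of $U$ is an
isomorphism invariant of $H$. By~\eqref{eq:action} and
Lemma~\ref{lem:structure}, this quotient is $\Z^2 \times P$ for
$H(\sigma,M)$, and it is $\Z^2 \times F \times F$ for $H(\sigma',M)$. The
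second of these is finitely presented and the first is not. So the two
groups are not isomorphic.
\end{proof}

\subsection{Polycyclic groups}\label{subsec:poly}

Our last application uses Theorem~\ref{thm:main} with $Q$ free abelian and
with an arbitrary number of blocks. We rely on two standard facts, for
which see~\cite{segal}. Every polycyclic group embeds in some $GL_n(\Z)$
(Auslander--Swan), and a solvable subgroup of $GL_n(\Z)$ has a finite
index subgroup whose commutator subgroup is unipotent
(Lie--Kolchin--Mal'cev).

\begin{theorem}\label{thm:poly}
Every virtually polycyclic group $G$ embeds in a virtually solvable almost
convex group, which can be taken to be solvable if $G$ is.
\end{theorem}

\begin{proof}
Choose a finite index subgroup $G_1$ of $G$ that embeds in $GL_n(\Z)$ with
$[G_1,G_1]$ unipotent. The subspace of $\mathbb Q^n$ fixed by $[G_1,G_1]$
is nonzero and $G_1$-invariant. Passing to the quotient and repeating, we
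obtain a $G_1$-invariant flag of rational subspaces on whose successive
quotients $[G_1,G_1]$ acts trivially. In a basis of $\Z^n$ adapted to this
flag, $G_1$ is block upper triangular and its block diagonal image is a
finitely generated abelian group. Adding a trivial block if necessary, we
may assume that there are at least two blocks.

Choose a finite index subgroup $G_0 \le G_1$, normal in $G$, whose block
diagonal image $Q$ is free abelian, and let $\rho$ be the inclusion of
$Q$. Then
\[ G_0 \le U(\Z) \rtimes Q \le H. \]
The group $H$ is solvable, and for large $M$ the pair $(H,S)$ has bounded
detours by Theorem~\ref{thm:main}.

Let $\Phi:=G/G_0$. By the Kaloujnine--Krasner embedding, $G$ is a subgroup
of $G_0 \wr \Phi$, and hence of $W:=H^\Phi \rtimes \Phi$. Generate $W$ by
all nontrivial elements $(s_\phi)\psi$ with $s_\phi \in S \cup \{1\}$ and
$\psi \in \Phi$. The distance between distinct elements $(g_\phi)\psi$ and
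$(g_\phi')\psi'$ is then the larger of $1$ and
$\max_\phi d(g_\phi,g_\phi')$. Running detours in all coordinates
simultaneously shows that $W$ has bounded detours, and so $W$ is almost
convex. It is virtually solvable, and it is solvable if $\Phi$ is.
\end{proof}

We note that in Theorems~\ref{thm:conj} and~\ref{thm:iso} the undecidable
information is stored in the subgroup $U$, whose elements have word length
only logarithmic in their size, by Proposition~\ref{prop:formula}. The
method depends on this distortion. It does not address the conjugacy
problem for automatic groups, and we make no claim about that problem.

\end{document}
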